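\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{op}{Open problem}

\title{Long-time dynamics of N\'eel walls for large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal equation that governs a one-dimensional magnetisation in a thin uniaxial ferromagnetic film, with or without inertia. Its long-time behaviour has so far been understood only near a single N\'eel wall. We show that a solution making $n$ net half-turns resolves into exactly $|n|$ N\'eel walls with a common rotation sense. For $|n|=1$, it converges exponentially to a static wall. For $|n|\ge 2$, the walls spread like $t^{1/4}$ in a pattern that depends only on $|n|$. This holds for all data of finite energy if the exchange parameter exceeds a universal constant. For every value of that parameter, it holds under a bound on the range of the phase (without inertia) or for $|n|\le1$ and energies up to four times that of a wall. The mechanism is the core-tail interaction identified by Ignat and Moser.
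\end{abstract}

\section{Introduction}

In this article, we determine how a magnetisation in a thin ferromagnetic film relaxes as time tends to infinity. The basic equilibrium is the N\'eel wall, a rotation by $\pi$ between the two easy directions, which is known to attract its small perturbations. General initial data may contain any number of walls, acting on each other through the stray field. Ignat and Moser \cite{IM16} computed the interaction energy of walls confined to an interval, in the limit of small exchange length. They found that the effect of each tail on the other cores reverses the sign familiar from Ginzburg-Landau vortices. We use their idea in a different limit, where the material parameters are fixed and the distances between the walls diverge, and we show that it decides the fate of large solutions.

\subsection{The model}

\paragraph{The magnetisation}
We write the magnetisation as $m=(\cos\varphi,\sin\varphi)$, where the phase belongs to
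\[
\X=\{\varphi\in H^1_{\mathrm{loc}}(\R) : \varphi'\in L^2(\R),\ \cos\varphi\in L^2(\R)\}.
\]
Every $\varphi\in\X$ has limits $\varphi(\pm\infty)\in\frac\pi2+\pi\Z$, and two phases with the same limits differ by an element of $H^1(\R)$. We call the integer $\deg\varphi=(\varphi(\infty)-\varphi(-\infty))/\pi$ the degree. It counts half-turns.

\paragraph{The energy}
Let $\Lambda=|d/dx|$ and $A=1+\Lambda$. For a fixed $\epsilon>0$, the energy is
\[
E(\varphi)=\frac\epsilon2\int_\R(\varphi')^2\,dx+\frac12\langle\mu,A\mu\rangle,\qquad \mu=\cos\varphi .
\]
It consists of the exchange energy, the anisotropy $\frac12\int\mu^2$, and the stray field energy, for which we have
\begin{equation}\label{eq:gagliardo}
\langle\mu,\Lambda\mu\rangle=\frac1{2\pi}\iint\frac{(\mu(x)-\mu(x'))^2}{(x-x')^2}\,dx\,dx'.
\end{equation}
Its derivative is $E'(\varphi)=-\epsilon\varphi''-\sin\varphi\,A\cos\varphi$. A \emph{stationary solution} is a $\varphi\in\X$ with $E'(\varphi)=0$.

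\paragraph{The dynamics}
For $\tau\ge0$, we consider
\begin{equation}\label{eq:flow}
\tau\partial_t^2\varphi+\partial_t\varphi=\epsilon\varphi''+\sin\varphi\,A\cos\varphi .
\end{equation}
Both cases come from thin-film limits of the Landau-Lifshitz-Gilbert equation; see \cite{CMO07} for $\tau>0$ and \cite{GE01,KS05} for $\tau=0$. We prescribe $\varphi(0)=\varphi_0\in\X$ and, if $\tau>0$, also $\partial_t\varphi(0)\in L^2(\R)$. The nonlinearity is locally Lipschitz from $\varphi_0+H^1$ to $L^2$, and
\[
H=E(\varphi)+\frac\tau2\|\partial_t\varphi\|_{L^2}^2\qquad\text{satisfies}\qquad \frac{dH}{dt}=-\|\partial_t\varphi\|_{L^2}^2 .
\]
Thus semigroup theory gives a unique global solution, continuous with values in $\varphi_0+H^1$ and depending continuously on the data.

\paragraph{N\'eel walls}
For every $\epsilon>0$, the energy has a minimiser $\varphi_*$ among the phases with $\varphi(\pm\infty)=\pm\frac\pi2$ \cite{Me03,CM13}. We normalise it by $\varphi_*(0)=0$ and set
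\[
\mu_*=\cos\varphi_*,\qquad E_*=E(\varphi_*),\qquad Q=\int_\R\mu_*\,dx,\qquad M=\int_\R(\varphi_*')^2\,dx .
\]
A \emph{N\'eel wall} is a function $k\pi+\sigma\varphi_*(\cdot-a)$, where $k\in\Z$, $a\in\R$ is its centre, and $\sigma=\pm1$ is its rotation sense. Its \emph{sign} is $d=(-1)^k$, the value of $m_1$ at the centre. Two consecutive walls have opposite signs exactly when they have the same rotation sense.

\begin{question}
Given initial data that are not close to any equilibrium, how does the solution of \eqref{eq:flow} behave as $t\to\infty$?
\end{question}

\subsection{Motivation}

Capella, Melcher, and Otto \cite{CMO07} proved that the N\'eel wall is linearly stable. Capella, Melcher, Morales, and Plaza \cite{CMMP1} then showed, for $\tau>0$, that small perturbations in $H^1\times L^2$ converge exponentially to a translate of it. Walls driven by weak applied fields are treated in \cite{CMMP2,CLMMP}. All of these results concern a neighbourhood of one wall, and to our knowledge, they are the strongest available. They do not say whether a pair of distant walls is eventually annihilated, or what becomes of a full turn of the magnetisation.

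Large data raise two difficulties. First, any stationary solution could appear in the limit, whereas the uniqueness theorem of Muratov and Yan \cite{MY16} covers monotone solutions of degree $\pm1$. Second, the forces decay only algebraically, so that a wall responds to all of the others and not just to its neighbours.

\subsection{Main results}

Let $\mathcal A_N=\{a\in\R^N: a_1<\dots<a_N\}$. We will see in Lemma \ref{lem:pattern} that
\begin{equation}\label{eq:calF}
\mathcal F(\xi)=|\xi|^2+\sum_{i<j}\frac{(-1)^{j-i+1}}{(\xi_j-\xi_i)^2}
\end{equation}
has exactly one critical point in $\mathcal A_N$. We denote it by $\zeta^N$.

\begin{theorem}\label{thm:main}
There is a universal constant $\epsilon_0$ with the following property. Let $\varphi$ solve \eqref{eq:flow}, let $n=\deg\varphi_0$, and assume one of the following conditions:
\begin{itemize}
\item[(a)] $\epsilon\ge\epsilon_0$;
\item[(b)] $\tau=0$ and $k\pi\le\varphi_0\le(k+3)\pi$ for some $k\in\Z$;
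\item[(c)] $|n|\le1$ and $H(0)\le4E_*$.
\end{itemize}
Then, with $N=|n|$, there are points $a(t)\in\mathcal A_N$ such that
\begin{equation}\label{eq:resolution}
\Bigl\|\varphi(t)-\varphi_0(-\infty)-\sign(n)\sum_{i=1}^N\Bigl(\varphi_*(\cdot-a_i(t))+\frac\pi2\Bigr)\Bigr\|_{H^1}+\tau\|\partial_t\varphi(t)\|_{L^2}\to0
\end{equation}
as $t\to\infty$. If $N\le1$, then $a$ may be chosen constant and the convergence is exponential. If $N\ge2$, then
\begin{equation}\label{eq:spread}
\lim_{t\to\infty}\frac{a(t)}{t^{1/4}}=\Bigl(\frac{8Q^2}{\pi M}\Bigr)^{1/4}\zeta^N .
\end{equation}
\end{theorem}

Condition (a) imposes nothing on the data, so in this range the N\'eel wall attracts its entire homotopy class. Conditions (b) and (c) allow every $\epsilon>0$. Under (b), the energy and the initial number of walls are arbitrary. For example, a full turn of the magnetisation splits into two walls at a distance asymptotic to $(16Q^2t/(\pi M))^{1/4}$. Under (c), the small neighbourhood in \cite{CMMP1} is replaced by an explicit sublevel set of the energy.

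Case (a) rests on a Liouville theorem.

\begin{theorem}\label{thm:liouville}
If $\epsilon\ge\epsilon_0$, then every nonconstant stationary solution is a N\'eel wall.
\end{theorem}

In the remaining cases, there is only one possible obstruction. A \emph{profile} of a solution $\varphi$ is a locally uniform limit of $\varphi(x_k+\cdot,t_k)$ for some $x_k\in\R$ and $t_k\to\infty$.

\begin{theorem}\label{thm:alternative}
For arbitrary $\epsilon>0$, $\tau\ge0$, and initial data, either the conclusions of Theorem \ref{thm:main} hold, or some profile is a strictly monotone stationary solution $\psi$ with $|\deg\psi|\ge3$.
\end{theorem}

We have not been able to exclude the second alternative in general.

\begin{op}
Does Theorem \ref{thm:liouville} hold for all $\epsilon>0$?
\end{op}

A positive answer would make (a)--(c) unnecessary. Its proof would have to use the symmetry between the two signs, because bound states of several walls do exist in a suitable transverse field \cite{IM17,IM19}.

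We now explain where \eqref{eq:spread} comes from. Following \cite{IM16}, we regard $m_1$ rather than the phase as the unknown, and we pin it to the values $d_i$ at the centres $a_i$. The energy is then convex, and the tails of different walls can be added. A tail is asymptotic to $Q/(\pi x^2)$. Two walls at a large distance $r$ therefore contribute the following amounts of energy.

\begin{description}
\item[Tail-tail interaction.] The cross term in $\frac12\langle\mu,A\mu\rangle$ gives $d_id_jQ^2/(\pi r^2)$.
\item[Core-tail interaction.] As $m_1(a_i)$ is fixed, each core has to absorb the tail of the other wall. This gives $-d_id_jQ^2/(\pi r^2)$ at each of the two cores.
\end{description}
The sum is the renormalised energy $\mathbb W$, with forces $F=-\nabla\mathbb W$:
\begin{equation}\label{eq:force}
\mathbb W(a)=-\frac{Q^2}\pi\sum_{i<j}\frac{d_id_j}{(a_j-a_i)^2},\qquad F_i(a)=\frac{2Q^2}\pi\sum_{j\ne i}\frac{d_id_j}{(a_j-a_i)^3}.
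\end{equation}
We will show that the walls obey $M\dot a=F(a)$ asymptotically. In this system, neighbours of equal sign force a collision, and alternating signs lead to a self-similar expansion.

\subsection{Comparison with other dissipative equations}

Our overall scheme, a compactness argument followed by a system of equations for the centres, is the one used for the damped Klein-Gordon equation by Feireisl \cite{Fe98} and by C\^ote, Martel, and Yuan \cite{CMY21}. There, the equilibria solve an ordinary differential equation, only neighbours interact, and the distances grow like $\log t$. Algebraic interactions occur in the Peierls-Nabarro model, where Patrizi and Valdinoci \cite{PV17} studied superpositions of layers with the comparison principle. That tool is not available for \eqref{eq:flow}.

We borrow three further devices. The function $\Theta$ in Lemma \ref{lem:stress} is a variant of the Hamiltonian of Cabr\'e and Sol\`a-Morales \cite{CSM05} and of Cabr\'e and Sire \cite{CS14}. The Lyapunov function in Lemma \ref{lem:dissipation} is due to Haraux and Jendoubi \cite{HJ99}. The collision argument in Proposition \ref{prop:ode} adapts an estimate of van Meurs, Peletier, and Po\v z\'ar \cite{MPP22} for Coulomb particles.

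\subsection{Notation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the pairing of $L^2(\R)$. With $B=1-\epsilon\,d^2/dx^2$, we use the norm $\|f\|_{-1}=\langle B^{-1}f,f\rangle^{1/2}$ on $H^{-1}$. We set $w(x)=(1+x^2)^{-1}$. For $a\in\mathcal A_N$, we write $g=g(a)=\min_i(a_{i+1}-a_i)$, with $g=\infty$ if $N\le1$.

On sets of bounded energy, the first three derivatives of $E$ with respect to $H^1$ are bounded, and multiplication by $\sin\varphi$ is bounded on $H^1$ and $H^{-1}$. The second derivative is
\begin{equation}\label{eq:hessian}
E''(\varphi)v=-\epsilon v''-v\cos\varphi\,A\cos\varphi+\sin\varphi\,A(v\sin\varphi).
\end{equation}
Unless stated otherwise, constants may depend on $\epsilon$, $\tau$, $N$, and the solution under consideration.

\section{The Euler-Lagrange equation}

Let $\varphi$ be a stationary solution, $\mu=\cos\varphi$, and $q=A\mu$. Then
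\begin{equation}\label{eq:EL}
\epsilon\varphi''=-q\sin\varphi ,
\end{equation}
and a bootstrap shows that $\varphi'$ and $\mu$ belong to $H^k$ for all $k$. In terms of $\mu$, we have
\begin{equation}\label{eq:ELmu}
-\epsilon\mu''+\Lambda\mu+\mu=p\mu,\qquad p=\epsilon(\varphi')^2+\mu q .
\end{equation}

\subsection{A pointwise Pohozaev identity}

The following lemma takes the place of the Pohozaev identity in \cite{IM16}.

\begin{lemma}\label{lem:stress}
Every stationary solution satisfies, for all $b\in\R$,
\begin{equation}\label{eq:stress}
\epsilon\varphi'(b)^2=\mu(b)^2+\frac4\pi\iint_{x<b<x'}\frac{(\mu(x)-\mu(b))(\mu(x')-\mu(b))}{(x'-x)^3}\,dx\,dx'.
\end{equation}
If $\varphi$ is not constant, then $\varphi'$ has no zeros.
\end{lemma}

\begin{proof}
Let $U(x,y)$ be the harmonic extension of $\mu$ to $\{y>0\}$. By its Fourier representation, $U$ and its derivatives tend to $0$ at infinity, and $|\nabla U|+|\nabla^2U|\le C(1+y)^{-3/2}$. Define
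\[
K=U_y-\frac U{1+y},\qquad \Theta=\frac{U^2}{1+y}+\int_y^\infty(U_y^2-U_x^2)\,dy' .
\]
Then $\Theta\to0$ at infinity. Using $\Delta U=0$, we compute
\begin{equation}\label{eq:Theta}
\Theta_x=-2KU_x,\qquad \Theta_y=U_x^2-K^2,\qquad \Delta\Theta=\frac{2(U_x^2+K^2)}{1+y}=\frac{2|\nabla\Theta|}{1+y}.
\end{equation}
On $\{y=0\}$, we have $K=-q$, so $\Theta_x=2\mu'q=2\epsilon\varphi'\varphi''$ by \eqref{eq:EL}. Hence $\Theta(\cdot,0)=\epsilon(\varphi')^2$.

To evaluate $\Theta(b,0)$, assume that $b=0$. We have
\[
(U_x-\ii U_y)(0,y)=\frac1{\pi\ii}\int_\R\frac{\mu(x)-\mu(0)}{(x-\ii y)^2}\,dx .
\]
We square this, take the real part, and integrate in $y$. Fubini's theorem applies because $\mu$ is bounded and Lipschitz. By the residue theorem,
\[
\operatorname{Re}\int_0^\infty\frac{dy}{(x-\ii y)^2(x'-\ii y)^2}=
\begin{cases}2\pi|x-x'|^{-3}&\text{if }xx'<0,\\0&\text{if }xx'>0,\end{cases}
\]
and \eqref{eq:stress} follows.

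The last equation in \eqref{eq:Theta} may be read as a linear elliptic equation with a bounded drift. The boundary values of $\Theta$ are nonnegative, and they are not identically zero if $\varphi$ is nonconstant. By the strong maximum principle, $\Theta>0$ for $y>0$. If $\varphi'(b)=0$, then Hopf's lemma gives $\Theta_y(b,0)>0$. But then $U_x(b,0)=0$, and \eqref{eq:Theta} gives $\Theta_y(b,0)\le0$.
\end{proof}

\subsection{The single wall}

The next inequality is a quantitative form of the convexity with pinned centres used in \cite{IM16}.

\begin{lemma}\label{lem:convex}
Let $\varphi$ be a stationary solution with $\varphi(\pm\infty)=\pm\frac\pi2$ and $\varphi(0)=0$. If $\psi\in\X$ and $\cos\psi(0)=1$, then
\[
E(\psi)\ge E(\varphi)+\tfrac12\|\cos\psi-\cos\varphi\|^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stress}, $\varphi'>0$. Thus $\lambda=\epsilon\varphi'/\sin\varphi$ is smooth away from $0$, and \eqref{eq:EL} gives $\lambda'=-q-\lambda^2\mu/\epsilon$. With $u=\cos\psi-\mu$, we find that
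\[
\frac\epsilon2(\psi')^2-\frac\epsilon2(\varphi')^2+qu=-(\lambda u)'+\frac1{2\epsilon}(\epsilon\psi'-\lambda\sin\psi)^2+\frac{\lambda^2u^2}{2\epsilon}.
\]
The product $\lambda u$ vanishes at infinity. It also vanishes at $0$, where $\lambda=O(|x|^{-1})$ and $u=o(|x|)$. So the left-hand side has a nonnegative integral. This integral equals $E(\psi)-E(\varphi)-\frac12\langle u,Au\rangle$.
\end{proof}

Statements (i) and (ii) below are known for monotone solutions \cite{MY16,CMO07}. We include the short proofs.

\begin{proposition}\label{prop:single}
Let $\epsilon>0$ be arbitrary.
\begin{itemize}
\item[(i)] Every stationary solution of degree $\pm1$ is a N\'eel wall.
\item[(ii)] The kernel of $E''(\varphi_*)$ in $H^1$ is spanned by $\varphi_*'$.
\item[(iii)] Every other nonconstant stationary solution has $|\deg\varphi|\ge3$ and $E(\varphi)>2E_*$.
\end{itemize}
\end{proposition}

\begin{proof}
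After a reflection, a translation, and the addition of a multiple of $\pi$, a solution as in (i) satisfies the hypotheses of Lemma \ref{lem:convex}. Applying the lemma to $\varphi$ and $\varphi_*$ in both orders gives $\cos\varphi=\mu_*$, so $\varphi=\varphi_*$.

Let $v$ be in the kernel. Subtracting a multiple of $\varphi_*'$, we may assume that $v(0)=0$. Lemma \ref{lem:convex} with $\psi=\varphi_*+tv$ and $t\to0$ gives $0=\langle E''(\varphi_*)v,v\rangle\ge\|v\sin\varphi_*\|^2$. This proves (ii).

By Lemma \ref{lem:stress}, a nonconstant solution is strictly monotone, so its degree is not $0$. If the degree is $\pm2$, then $\mu$ has a single zero $b$ and changes sign there. The right-hand side of \eqref{eq:stress} is then negative, which is impossible. If $|\deg\varphi|\ge3$, then the positive and negative parts $\mu_\pm$ of $\mu$ both attain the value $1$. By \eqref{eq:gagliardo}, we have $\langle\mu_+,\Lambda\mu_-\rangle<0$. Hence
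\[
E(\varphi)>E(\arccos\mu_+)+E(\arccos\mu_-)\ge2E_*
\]
by Lemma \ref{lem:convex}.
\end{proof}

\subsection{The tails}

\begin{lemma}\label{lem:barrier}
Suppose that $\mu\in H^3(\R)$ satisfies $\mu\le1$ and
\[
-\alpha\mu''+\nu\Lambda\mu+\mu=p\mu
\]
for constants $\alpha,\nu\ge0$. If the set $\{\mu>0,\ p>\frac12\}$ lies within distance $R$ of finitely many points $a_j$, then $\mu\le C\sum_jw(\cdot-a_j)$. Here $C$ depends only on $R$ and on upper bounds for $\alpha$ and $\nu$.
\end{lemma}

\begin{proof}
We have $|w''|\le2w$ and $|\Lambda w|\le w$. So for $r$ large, $\beta=C\sum_jw((\cdot-a_j)/r)$ satisfies $-\alpha\beta''+\nu\Lambda\beta+\frac12\beta\ge0$. Choose $C$ so that $\beta\ge1$ within distance $R$ of the points. At a positive maximum of $\mu-\beta$, we would have $\mu>0$ and $p\le\frac12$. Then
\[
0<\Bigl(-\alpha\frac{d^2}{dx^2}+\nu\Lambda+\frac12\Bigr)(\mu-\beta)\le\Bigl(p-\frac12\Bigr)\mu\le0
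\]
at that point, a contradiction.
\end{proof}

The quadratic decay of $\mu_*$ was found in \cite{CM13}. We also need its derivatives.

\begin{lemma}\label{lem:tail}
Let $q_*=A\mu_*$. Then $\int q_*\,dx=Q$ and $x^3\mu_*'(x)\to-2Q/\pi$ as $|x|\to\infty$. Moreover,
\[
\mu_*\le Cw,\qquad|\mu_*'|+|\varphi_*'|\le Cw^{3/2},\qquad|\mu_*''|+|\varphi_*''|+|q_*|+|q_*'|\le Cw^2 .
\]
\end{lemma}

\begin{proof}
The coefficient $p$ in \eqref{eq:ELmu} vanishes at infinity, so $\mu_*\le Cw$ by Lemma \ref{lem:barrier}. As $\mu_*\ge0$, we have $(\mu_*')^2\le2\mu_*\|\mu_*''\|_{L^\infty}$. Hence $|p|\le Cw$, and $f=p\mu_*$ satisfies $|f|\le Cw^2$.

Now $\mu_*=G*f$, where $G$ has the Fourier transform $(1+|\xi|+\epsilon\xi^2)^{-1}$. Rotating the contour of integration, we obtain
\[
G(x)=\frac1\pi\int_0^\infty\frac{re^{-r|x|}\,dr}{(1-\epsilon r^2)^2+r^2}.
\]
Thus $|G'|\le Cw^{3/2}$ and $x^3G'(x)\to-2/\pi$. Furthermore, $G''$ is a finite measure with a density of order $x^{-4}$ at infinity. Since $\int f\,dx=\int\mu_*\,dx=Q$, this gives the statements about $\mu_*'$, $\varphi_*'$, and $\mu_*''$. It follows that $|f'|\le Cw^2$, and then that $|\mu_*'''|\le Cw^2$. The rest follows from $q_*=f+\epsilon\mu_*''$ and \eqref{eq:EL}.
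\end{proof}

\subsection{The Liouville theorem}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Suppose that the statement is false. Then for a sequence $\epsilon\to\infty$, there are increasing stationary solutions of degree $N\ge3$, where $N$ may vary. In this proof, constants are universal, and $o(1)$ refers to this sequence.

\paragraph{First step: locate the cores}
Rescale $x$ by $\sqrt\epsilon$ and set $\nu=\epsilon^{-1/2}$. Then
\[
\varphi''+\sin\varphi\,(\mu+\nu\Lambda\mu)=0,\qquad(\varphi')^2=\mu^2+\nu T,
\]
where $T(b)$ is the last term in \eqref{eq:stress}. Let $\kappa=\|\varphi'\|_{L^\infty}$. From $|\mu(x)-\mu(b)|\le\min\{2,\kappa|x-b|\}$, we get $|T|\le C\kappa$. Hence $\kappa\le C$ and $|(\varphi')^2-\mu^2|\le C\nu$. The inequality $\|\Lambda\mu\|_{L^\infty}\le C\|\mu''\|_{L^\infty}^{1/2}$ and the equation then give $|\Lambda\mu|\le C$.

Let $a_1<\dots<a_N$ be the zeros of $\sin\varphi$. The signs $d_i=\mu(a_i)$ alternate. As $\varphi''+\sin\varphi\cos\varphi=O(\nu)$ and $\varphi'(a_i)=1+O(\nu)$, we have $d_i\mu(a_i+\cdot)\to\sech$ locally uniformly, and uniformly in $i$. In particular $g=g(a)\to\infty$.

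In the rescaled form of \eqref{eq:ELmu}, we have $p\le2\mu^2+C\nu$. So $p>\frac12$ implies $|\mu|>\frac14$. Every component of $\{|\mu|>\frac14\}$ contains one of the centres and has bounded length, since $\varphi'\ge\frac18$ there. Let $\varrho$ denote the distance to the set of positive centres. By Lemma \ref{lem:barrier},
\begin{equation}\label{eq:muplus}
\mu_+\le C\sum_{d_j=1}w(\cdot-a_j)\le C\bigl(w(\varrho)+g^{-2}\bigr).
\end{equation}
The same holds for $\mu_-$ and the negative centres.

\paragraph{Second step: evaluate the identity in the shortest gap}
Choose $k$ with $a_{k+1}-a_k=g$, and let $b$ be the zero of $\mu$ in $(a_k,a_{k+1})$. Then $T(b)>0$. On the other hand,
\[
\frac\pi4T(b)=\iint_{x<b<x'}\frac{\mu(x)\mu(x')}{(x'-x)^3}\,dx\,dx'.
\]
Since $\int\sech=\pi$, the two adjacent cores show that the pairs with $\mu(x)\mu(x')<0$ contribute at most $-(\pi^2-o(1))g^{-3}$.

Next consider the pairs with $\mu(x),\mu(x')>0$. Place the origin at the negative one of the centres $a_k,a_{k+1}$. Then $x<-c$ and $x'>c$ for some universal $c>0$. Write $\mu_+=u+r$, where $u$ is the restriction of $\mu_+$ to $\{\varrho\le\sqrt g\}$. By \eqref{eq:muplus} and the first step:
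\begin{itemize}
\item each positive centre contributes at most $\pi+o(1)$ to $\int u$;
\item the integral of $r$ over any interval of length $g$ is at most $Cg^{-1/2}$;
\item on $[-g/2,g/2]$, we have $u=0$ and $r\le Cg^{-2}$.
\end{itemize}
Divide both half-lines into intervals of length $g/2$. The innermost pair of intervals contributes $O(g^{-4})$. All other terms containing $r$ contribute $O(g^{-7/2})$ in total. The $l$-th positive centre on either side is at distance at least $(2l-1)g$ from the origin. So the remaining term is at most
\[
\frac{\pi^2+o(1)}{g^3}\sum_{l,l'\ge1}\frac1{(2l+2l'-2)^3}=\frac{\pi^2}{48}\cdot\frac{\pi^2+o(1)}{g^3}.
\]
The pairs with $\mu(x),\mu(x')<0$ satisfy the same bound. As $\pi^2/24<1$, we obtain $T(b)<0$ for large $\epsilon$, a contradiction.
\end{proof}

\section{Several walls}

We now fix $\epsilon>0$, a left limit $\vartheta\in\frac\pi2+\pi\Z$, a number $N\ge0$, and signs $d\in\{\pm1\}^N$. We consider $a\in\mathcal A_N$ with $g$ large. We write $\varphi_i$, $\mu_i$, $q_i$ for the translates of $\varphi_*$, $\mu_*$, $q_*$ to $a_i$, and $s_i=\sin\varphi_i$.

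\subsection{Superposition of the tails}

If we added the phases, then each tail of $m_1$ would have the wrong sign beyond the next wall. The resulting error is of order $g^{-3/2}$, and its square is as large as the force that we want to compute. We therefore add the tails in $m_1$, as in \cite{IM16}. Let $\Phi_a$ be the continuous argument of
\[
\sum_{j=1}^Nd_j\mu_j+\ii\sin\vartheta\prod_{j=1}^N(-s_j)
\]
with $\Phi_a(-\infty)=\vartheta$. It satisfies $\cos\Phi_a(a_i)=d_i$, and its rotation sense at $a_i$ is $\sigma_i=(-1)^id_i\sin\vartheta$. For $N\le1$, it is a constant or a N\'eel wall.

\begin{lemma}\label{lem:ansatz}
For $g$ large and $i=1,\dots,N$,
\begin{gather}
\Bigl\|\Phi_a-\vartheta-\sum_j\sigma_j\Bigl(\varphi_j+\frac\pi2\Bigr)\Bigr\|_{H^1}\le Cg^{-3/2},\qquad\|\partial_{a_i}\Phi_a+\sigma_i\varphi_i'\|_{H^1}\le Cg^{-2},\label{eq:a1}\\
|E(\Phi_a)-NE_*|+\|E'(\Phi_a)\|+\|E''(\Phi_a)\varphi_i'\|_{-1}\le Cg^{-2},\label{eq:a2}\\
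\sigma_i\langle E'(\Phi_a),\varphi_i'\rangle=F_i(a)+o(g^{-3})\quad\text{as }g\to\infty.\label{eq:a3}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $N\ge2$, and we use Lemma \ref{lem:tail} throughout. Let $J_i$ be the set of points whose nearest centre is $a_i$, and let $I_i=[a_i-g/2,a_i+g/2]\subset J_i$. Set
\[
\omega=d_i\sum_{j\ne i}d_j\mu_j,\qquad W=\sum_{j\ne i}w(\cdot-a_j),\qquad\rho=\cos\Phi_a-\sum_jd_j\mu_j .
\]
On $J_i$, we have $W\le Cg^{-2}$, and $\|W^l\|_{L^2(J_i)}\le Cg^{1/2-2l}$ for $l\ge1$. The functions $\omega,\omega',\omega''$ are of order $W,W^{3/2},W^2$.

On $J_i$, we can write $\Phi_a=k_i\pi+\sigma_i\psi$ with $(-1)^{k_i}=d_i$ and
\[
\psi=\arg\Bigl(\mu_i+\omega+\ii s_i\prod_{j\ne i}(1-\mu_j^2)^{1/2}\Bigr)=\varphi_i+\eta .
\]
Taylor's formula gives
\begin{equation}\label{eq:eta}
\eta=-s_i\omega+O(W^2),\qquad d_i\rho=-s_i\eta-\omega+O(W^2)=-\mu_i^2\omega+O(W^2).
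\end{equation}
The remainders keep their size under two differentiations in $(x,a)$. This proves \eqref{eq:a1}, as well as
\[
\|\rho\|_{H^1}+\|\eta'\|_{H^1(J_i)}\le Cg^{-2}.
\]
Since $|\langle\mu_i,q_j\rangle|\le Cg^{-2}$ for $i\ne j$, the energy estimate in \eqref{eq:a2} follows. By \eqref{eq:EL}, we have
\begin{equation}\label{eq:residual}
\sigma_iE'(\Phi_a)=-\epsilon\eta''-q_i(\sin\psi-s_i)-\sin\psi\,(A\omega+d_iA\rho)\quad\text{on }J_i .
\end{equation}
Here $A\omega=O(W^2)$, so $\|E'(\Phi_a)\|\le Cg^{-2}$.

Let $S=d_i\sigma_i\sin\Phi_a$. Subtracting $E''(\varphi_i)\varphi_i'=0$ and using $A(\varphi_i's_i)=-q_i'$, we obtain
\[
E''(\Phi_a)\varphi_i'=-\varphi_i'(\cos\Phi_a\,A\cos\Phi_a-\mu_iq_i)-(S-s_i)q_i'+SA\bigl(\varphi_i'(S-s_i)\bigr).
\]
On $I_i$, we have $|S-s_i|+|d_i\cos\Phi_a-\mu_i|\le Cg^{-2}$ and $\|d_iA\cos\Phi_a-q_i\|_{L^2(I_i)}\le Cg^{-2}$. Outside $I_i$, the functions $\varphi_i'$ and $q_i'$ are $O(g^{-5/2})$ in $L^2\cap L^\infty$. As $A$ maps $L^2$ to $H^{-1}$, this completes the proof of \eqref{eq:a2}.

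For \eqref{eq:a3}, we may restrict the integral to $I_i$ at a cost of $O(g^{-9/2})$. We multiply \eqref{eq:residual} by $\varphi_i'$. Up to errors of order $g^{-4}$, the first two terms give
\[
-\int_{I_i}(\epsilon\varphi_i'''+q_i\mu_i\varphi_i')\,\eta\,dx=\int_{I_i}q_i's_i\eta\,dx ,
\]
where we have differentiated \eqref{eq:EL}. The term with $A\omega$ is $O(g^{-4})$. By \eqref{eq:eta}, the last term gives
\[
d_i\langle\mu_i',A\rho\rangle=d_i\langle q_i',\rho\rangle=-\int_{I_i}q_i'(s_i\eta+\omega)\,dx,
\]
again up to $O(g^{-4})$. The terms with $\eta$ cancel. What remains is the action of the other tails on the core:
\[
\sigma_i\langle E'(\Phi_a),\varphi_i'\rangle=\int_{I_i}q_i\omega'\,dx+O(g^{-4})=Q\omega'(a_i)+O(g^{-4}).
\]
The asymptotics of $\mu_*'$ now yield \eqref{eq:a3}.
\end{proof}

\subsection{Configurations near a superposition}

\begin{proposition}\label{prop:near}
Let $\varphi=\Phi_a+v$, where $\langle v,\varphi_i'\rangle=0$ for all $i$, and let $Y=E'(\varphi)$. If $g^{-1}+\|v\|_{H^1}$ is small enough, then
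\begin{gather}
\|v\|_{H^1}\le C(\|Y\|_{-1}+g^{-2}),\qquad g^{-3}\le C\|Y\|_{-1},\label{eq:n1}\\
|E(\varphi)-NE_*|\le C(\|Y\|_{-1}^2+g^{-2}).\label{eq:n2}
\end{gather}
Moreover, as $g^{-1}+\|v\|_{H^1}\to0$,
\begin{equation}\label{eq:n3}
\sigma_i\langle Y,\varphi_i'\rangle=F_i(a)+o(\|Y\|_{-1}).
\end{equation}
\end{proposition}

\begin{proof}
We first claim that $\|v\|_{H^1}\le C\|E''(\Phi_a)v\|_{-1}$ for large $g$ and all $v$ satisfying the orthogonality conditions. Otherwise, there is a sequence with $g^{-1}\to0$, $\|v\|_{H^1}=1$, and $E''(\Phi_a)v\to0$ in $H^{-1}$. Any weak limit of $v(a_i+\cdot)$ lies in the kernel of $E''(\varphi_*)$ and is orthogonal to $\varphi_*'$. It vanishes by Proposition \ref{prop:single}. Thus $v\to0$ uniformly on bounded neighbourhoods of the centres. By \eqref{eq:hessian} and $A\ge1$,
\[
\langle E''(\Phi_a)v,v\rangle\ge\epsilon\|v'\|^2+\|v\|^2-\int_\R v^2\cos\Phi_a\,(\cos\Phi_a+A\cos\Phi_a)\,dx .
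\]
The last integral tends to $0$, because $\cos\Phi_a$ is small far from the centres and $A\cos\Phi_a$ is bounded in $L^2$. This is a contradiction.

In $H^{-1}$, we have $Y=E'(\Phi_a)+E''(\Phi_a)v+O(\|v\|_{H^1}^2)$. The claim and \eqref{eq:a2} give the first inequality in \eqref{eq:n1}, and then \eqref{eq:n2}. Pairing the expansion with $\varphi_i'$ and using Lemma \ref{lem:ansatz}, we get
\[
\sigma_i\langle Y,\varphi_i'\rangle=F_i(a)+o(g^{-3})+o(\|Y\|_{-1}).
\]
It remains to show that the forces cannot all be small when $N\ge2$. Let $a_{k+1}-a_k=g$. At most $l$ pairs with $i\le k<j$ satisfy $j-i=l$. Therefore,
\[
\frac\pi{2Q^2}\Bigl|\sum_{j>k}F_j(a)\Bigr|=\Bigl|\sum_{i\le k<j}\frac{d_id_j}{(a_j-a_i)^3}\Bigr|\ge\frac1{g^3}\Bigl(1-\sum_{l\ge2}\frac1{l^2}\Bigr)=\frac{2-\pi^2/6}{g^3}.
\]
The second inequality in \eqref{eq:n1} and formula \eqref{eq:n3} follow.
\end{proof}

\section{The renormalised energy}

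In this section, we study the system $M\dot b=F(b)$ for $N\ge2$. We begin with its self-similar solutions.

\begin{lemma}\label{lem:pattern}
The function $\mathcal F$ in \eqref{eq:calF} has exactly one critical point in $\mathcal A_N$.
\end{lemma}

\begin{proof}
Write $\mathcal F=|\xi|^2+V$ and $g_k=\xi_{k+1}-\xi_k$, with $g_0=g_N=\infty$. Summing first over $i$, we obtain alternating sums with decreasing terms, so
\[
V\ge\sum_{k=1}^{N-1}\bigl(g_k^{-2}-(g_{k-1}+g_k)^{-2}\bigr)\ge\tfrac34g(\xi)^{-2}.
\]
Hence $\mathcal F$ has compact sublevel sets. We will show that every critical point is a nondegenerate local minimum. The basins of the critical points under the gradient flow are then disjoint open sets that cover the convex set $\mathcal A_N$, so there is exactly one of them.

At a critical point, we have
\[
S_k:=\sum_{i\le k<j}\frac{(-1)^{j-i+1}}{(\xi_j-\xi_i)^3}=\sum_{j>k}\xi_j .
\]
The right-hand side shows that $S_k$ is concave in $k$, with $S_0=S_N=0$. For $0<k<N$, the left-hand side equals $\frac12\int_0^\infty r^2\alpha_k\beta_ke^{-rg_k}\,dr$, where
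\[
\alpha_k=\sum_{i\le k}(-1)^{k-i}e^{-r(\xi_k-\xi_i)},\qquad\beta_k=\sum_{j>k}(-1)^{j-k-1}e^{-r(\xi_j-\xi_{k+1})}.
\]
As $1-e^{-rg_{k-1}}\le\alpha_k\le1$ and $1-e^{-rg_{k+1}}\le\beta_k\le1$, we see that $S_k>0$ and
\[
g_k^{-3}-(g_{k-1}+g_k)^{-3}-(g_k+g_{k+1})^{-3}\le S_k\le g_k^{-3}.
\]
Let $\theta=\min_{0<k<N}S_kg_k^3$. Concavity gives $S_{k\pm1}\le2S_k$, so $g_{k\pm1}\ge2^{-1/3}g_k$ at a minimising index. Hence $\theta\ge1-2(1+2^{-1/3})^{-3}>0.65$. For all $0<k,l<N$, we then have
\begin{equation}\label{eq:ratio}
g_l^3\ge0.65\,g_k^3\,S_k/S_l .
\end{equation}

Consider a variation that changes $g_k$ by $h_k$. Let $I$ run over the blocks of consecutive indices in $\{1,\dots,N-1\}$, and set $g_I=\sum_{k\in I}g_k$. The second variation of $V$ is
\[
6\sum_I(-1)^{|I|+1}\frac{(\sum_{k\in I}h_k)^2}{g_I^4}\ge6\sum_k\frac{h_k^2}{g_k^4}\Biggl(1-\sum_{I\ni k,\ |I|\text{ even}}\frac{g_k^3}{g_I^3}\Biggr),
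\]
because $(\sum_Ih_k)^2\le g_I\sum_Ih_k^2/g_k$. It suffices to show that the inner sum is less than $1$. By symmetry, we may assume that $k\le N/2$.

By \eqref{eq:ratio}, the blocks of length $2$ contribute at most $2(1+0.325^{1/3})^{-3}<0.42$. At most $\min\{m,k\}$ blocks of length $m$ contain $k$. On each of them, concavity gives $S_l\le S_k\max\{2,1+m/k\}$. So together they contribute at most
\[
\frac{\min\{m,k\}\max\{2,1+m/k\}}{0.65\,m^3}\le\frac2{0.65\,m^2}.
\]
The sum over even $m\ge4$ is $(\pi^2/6-1)/1.3<0.5$, which concludes the proof.
\end{proof}

\begin{proposition}\label{prop:ode}
Let $d\in\{\pm1\}^N$ with $N\ge2$. Suppose that $b:(0,\infty)\to\mathcal A_N$ solves $M\dot b=F(b)$, with $|b(t)|\le Ct^{1/4}$ and $g(b(t))\ge t^{1/4}/C$. Then the signs alternate, and $b(t)=(8Q^2t/(\pi M))^{1/4}\zeta^N$.
\end{proposition}

\begin{proof}
Suppose that some neighbours have equal signs, and let $\gamma(t)$ be the shortest gap between such neighbours. Assume that $\gamma=b_{k+1}-b_k$ at a given time and, without loss of generality, that $d_k=d_{k+1}=1$. With the positive, decreasing function $f(r)=r^{-3}-(r+\gamma)^{-3}$, we have
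\[
\frac{\pi M}{2Q^2}(\dot b_{k+1}-\dot b_k)=-\frac2{\gamma^3}+\sum_{j>k+1}d_jf(b_j-b_{k+1})+\sum_{j<k}d_jf(b_k-b_j).
\]
In the first sum, a positive term with $d_{j-1}=-1$ is outweighed by the preceding term. Every other positive term has $b_j-b_{j-1}\ge\gamma$, so the $m$-th of these is at most $f(m\gamma)$. The sum is therefore at most
\[
\sum_{m=1}^Nf(m\gamma)=\gamma^{-3}\bigl(1-(N+1)^{-3}\bigr).
\]
The same bound holds for the second sum. Hence $\dot\gamma\le-c\gamma^{-3}$ almost everywhere for some $c>0$. This forces a collision in finite time, which is impossible.

So the signs alternate. Define $\xi$ by $b(t)=(8Q^2t/(\pi M))^{1/4}\xi(\log t)$. Then $\dot\xi=-\frac18\nabla\mathcal F(\xi)$, and $\xi(\R)$ is relatively compact in $\mathcal A_N$. By Lemma \ref{lem:pattern}, $\xi$ tends to $\zeta^N$ at both ends. Thus $\mathcal F(\xi)$ is constant, and $\xi\equiv\zeta^N$.
\end{proof}

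\section{Proof of the main result}

Let $\varphi$ solve \eqref{eq:flow}, and let $\vartheta=\varphi_0(-\infty)$. We set
\[
z=\partial_t\varphi,\qquad Y=E'(\varphi),\qquad D^2=\|z\|^2+\|Y\|_{-1}^2,\qquad P=\tau\|z\|^2+\|Y\|_{-1}^2 .
\]

\subsection{Preparation}

\begin{lemma}\label{lem:dissipation}
There are a function $L(t)$ and constants $c,C>0$ such that, for $t\ge2$,
\[
\dot L\le-cD^2,\qquad|L-E(\varphi)|\le CP,\qquad P(t)\le C\int_{t-1}^tD^2\,dt' .
\]
In particular, $\int_2^\infty D^2\,dt<\infty$ and $P(t)\to0$.
\end{lemma}

\begin{proof}
We calculate with smooth solutions; the integrated inequalities then follow by approximation. We have $\tau\partial_tz=-z-Y$. By \eqref{eq:hessian} and $L^1\subset H^{-1}$, we also have $\partial_tY=Bz-f$, where $\|f\|_{-1}\le C\|z\|$. Hence
\[
\frac d{dt}\,\tau\langle B^{-1}Y,z\rangle\le C\|z\|^2-\frac12\|Y\|_{-1}^2,\qquad\dot P=-2\|z\|^2-2\langle B^{-1}Y,f\rangle\le CD^2 .
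\]
Take $L=H+\delta\tau\langle B^{-1}Y,z\rangle$ with $\delta>0$ small. This function is bounded, since the energy is. The bound for $P(t)$ follows from $P+\dot P\le CD^2$.
\end{proof}

Next we describe the profiles. Let $t_k\to\infty$. The functions $\varphi(t_k)$ are uniformly bounded, as the energy controls $\int|\varphi'\cos\varphi|\,dx$. Every sequence of translates thus has a locally uniformly convergent subsequence. Since $Y(t_k)\to0$ in $H^{-1}$, the limit is a stationary solution.

Passing to a subsequence, we choose as many sequences $x_k^1<\dots<x_k^N$ as possible such that $|\cos\varphi(x_k^i,t_k)|\ge\frac12$ and the mutual distances diverge. Their number is bounded in terms of the energy. We may assume that they give rise to nonconstant profiles $\psi_1,\dots,\psi_N$. By maximality, there is an $R$ such that for large $k$,
\begin{equation}\label{eq:between}
|\cos\varphi(t_k)|<\tfrac12\quad\text{outside }\bigcup_i(x_k^i-R,x_k^i+R).
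\end{equation}
A nonconstant stationary solution passes through $\pi\Z$, by Lemma \ref{lem:stress}. So every nonconstant profile along this subsequence is a translate of one of the $\psi_i$. By \eqref{eq:between}, and by lower semicontinuity in \eqref{eq:gagliardo},
\begin{equation}\label{eq:sum}
\sum_i\deg\psi_i=n,\qquad\sum_iE(\psi_i)\le H(0).
\end{equation}

\subsection{Resolution into walls}

\begin{proof}[Proof of Theorem \ref{thm:alternative}]
Assume that the second alternative fails. By Lemma \ref{lem:stress} and Proposition \ref{prop:single}, every nonconstant profile is then a N\'eel wall.

\paragraph{First step: prove strong convergence}
Along a subsequence as above, let $a$ consist of the centres of the walls, let $d$ consist of their signs, and set $v=\varphi(t_k)-\Phi_a$. Then $g\to\infty$. All profiles away from the centres are constant, so $v\to0$ uniformly. Let $u=\cos\varphi(t_k)-\cos\Phi_a$. By \eqref{eq:between}, we have $|v|\le C|u|$ outside bounded neighbourhoods of the centres. Hence $v$ is bounded in $H^1$, and $\|v^2\|\to0$. Since $u=-v\sin\varphi+O(v^2)$, we find that
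\[
\langle Y-E'(\Phi_a),v\rangle=\epsilon\|v'\|^2+\langle u,Au\rangle+O(\|v^2\|).
\]
The left-hand side tends to $0$ by \eqref{eq:a2}. Therefore $v\to0$ in $H^1$.

As the sequence $t_k$ was arbitrary, the infimum of $\|\varphi(t)-\Phi_a\|_{H^1}+g(a)^{-1}$ over $N$, $d$, and $a$ tends to $0$ as $t\to\infty$. Two superpositions with large gaps that are uniformly close have the same $N$ and $d$, and nearby centres. By continuity in time, $N$ and $d$ are eventually constant.

\paragraph{Second step: derive equations for the centres}
By \eqref{eq:a1}, the map $a\mapsto(\sigma_i\langle\varphi-\Phi_a,\varphi_i'\rangle)_i$ has the Jacobian matrix $M\,\mathrm{Id}+o(1)$ near these approximate centres. The implicit function theorem gives a $C^1$ curve $a(t)$, for large $t$, such that $v=\varphi-\Phi_{a}$ satisfies
\[
\langle v,\varphi_i'\rangle=0,\qquad g^{-1}+\|v\|_{H^1}\to0 .
\]
Differentiating the orthogonality conditions, we get $\sigma_i\langle z,\varphi_i'\rangle=-M\dot a_i+o(|\dot a|)$. In particular, $|\dot a|\le CD$. We now insert $z=-Y-\tau\partial_tz$ and use \eqref{eq:n3} and $\tau\|z\|\to0$. This gives
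\begin{equation}\label{eq:motion}
M\dot a_i=F_i(a)+\dot r_i+o(D),\qquad r_i=\tau\sigma_i\langle z,\varphi_i'\rangle\to0 .
\end{equation}

\paragraph{Third step: estimate the energy excess}
By \eqref{eq:n2} and Lemma \ref{lem:dissipation}, the function $e=L-NE_*$ decreases to $0$, and $e\le C(P+g^{-2})$.

If $N\le1$, then $e\le CD^2\le-C\dot e$. So $e$, $\int_t^\infty D^2$, and $P$ decay exponentially. The same follows for $\|v\|_{H^1}$ from \eqref{eq:n1}, and for $\int_t^\infty|\dot a|$. In this case, $N=|n|$ by \eqref{eq:sum}, and the proof is complete.

Now let $N\ge2$. By \eqref{eq:n1} and $P\to0$, we have $e\le CP^{1/3}\le CD^{2/3}$. Hence $\dot e\le-ce^3$, and
\begin{equation}\label{eq:rate}
\int_t^\infty D^2\,dt'\le Ce(t)\le Ct^{-1/2}.
\end{equation}
Thus $\int_t^{2t}D\,dt'\le Ct^{1/4}$, and a dyadic summation gives $|a(t)|\le Ct^{1/4}$. Furthermore, \eqref{eq:n1} implies that
\[
\Bigl|\frac d{dt}g^{-2}\Bigr|\le Cg^{-3}|\dot a|\le CD^2 .
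\]
Integrating from $t$ to $\infty$ and using \eqref{eq:rate}, we obtain $g\ge t^{1/4}/C$.

\paragraph{Fourth step: rescale}
Set $b_T(t)=T^{-1/4}a(Tt)$. By the third step, these functions are bounded in $H^1_{\mathrm{loc}}(0,\infty)$ as $T\to\infty$, and they satisfy the two bounds in Proposition \ref{prop:ode}. For $0<t_1<t_2$, formulas \eqref{eq:motion} and \eqref{eq:rate} give
\[
M\bigl(b_T(t_2)-b_T(t_1)\bigr)=\int_{t_1}^{t_2}F(b_T)\,dt+o(1).
\]
So Proposition \ref{prop:ode} applies to every locally uniform limit of $b_T$. It follows that the signs alternate, and that $b_T(1)$ converges to the right-hand side of \eqref{eq:spread}. All $\sigma_i$ are then equal, so $N=|n|$ and $\sigma_i=\sign(n)$. Finally, \eqref{eq:a1} gives \eqref{eq:resolution}.
\end{proof}

\subsection{Exclusion of other profiles}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:alternative}, it suffices to show that no profile has $|\deg\psi|\ge3$. In case (a), this follows from Theorem \ref{thm:liouville}.

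In case (b), let $u=(\varphi-(k+3)\pi)_+$. As $|\sin\varphi|\le u$ wherever $u>0$, we have
\[
\frac12\frac d{dt}\|u\|^2+\epsilon\|u'\|^2\le\|A\cos\varphi\|\,\|u\|_{L^\infty}\|u\|\le\epsilon\|u'\|^2+C\|u\|^2 .
\]
Hence $u=0$ at all times. The lower bound $\varphi\ge k\pi$ is preserved in the same way. The limits of a profile at $\pm\infty$ therefore lie in $k\pi+\{\frac\pi2,\frac{3\pi}2,\frac{5\pi}2\}$, and $|\deg\psi|\le2$.

In case (c), suppose that one of the profiles in \eqref{eq:sum} has $|\deg\psi_i|\ge3$. Its energy exceeds $2E_*$ by Proposition \ref{prop:single}. Since $|n|\le1$, the degrees of the other profiles have a sum of modulus at least $2$. By the same proposition, their energies add up to at least $2E_*$. So $H(0)>4E_*$, contrary to the assumption.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS14} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 31 (2014), pp.~23--53.

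\bibitem{CSM05} X.~Cabr\'e and J.~Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math., 58 (2005), pp.~1678--1732.

\bibitem{CLMMP} A.~Capella, V.~Linse, C.~Melcher, L.~Morales, and R.~G. Plaza, \emph{Time-periodic oscillating N\'eel walls in ferromagnetic thin films}, arXiv:2602.11420.

\bibitem{CMMP1} A.~Capella, C.~Melcher, L.~Morales, and R.~G. Plaza, \emph{Nonlinear stability of static N\'eel walls in ferromagnetic thin films}, arXiv:2309.04432.

\bibitem{CMMP2} A.~Capella, C.~Melcher, L.~Morales, and R.~G. Plaza, \emph{Stability of moving N\'eel walls in ferromagnetic thin films}, arXiv:2409.04023.

\bibitem{CMO07} A.~Capella, C.~Melcher, and F.~Otto, \emph{Wave-type dynamics in ferromagnetic thin films and the motion of N\'eel walls}, Nonlinearity, 20 (2007), pp.~2519--2537.

\bibitem{CM13} M.~Chermisi and C.~B. Muratov, \emph{One-dimensional N\'eel walls under applied external fields}, Nonlinearity, 26 (2013), pp.~2935--2950.

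\bibitem{CMY21} R.~C\^ote, Y.~Martel, and X.~Yuan, \emph{Long-time asymptotics of the one-dimensional damped nonlinear Klein-Gordon equation}, Arch. Ration. Mech. Anal., 239 (2021), pp.~1837--1874.

\bibitem{Fe98} E.~Feireisl, \emph{Finite energy travelling waves for nonlinear damped wave equations}, Quart. Appl. Math., 56 (1998), pp.~55--70.

\bibitem{GE01} C.~J. Garc\'ia-Cervera and W.~E, \emph{Effective dynamics for ferromagnetic thin films}, J. Appl. Phys., 90 (2001), pp.~370--374.

\bibitem{HJ99} A.~Haraux and M.~A. Jendoubi, \emph{Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity}, Calc. Var. Partial Differential Equations, 9 (1999), pp.~95--124.

\bibitem{IM16} R.~Ignat and R.~Moser, \emph{Interaction energy of domain walls in a nonlocal Ginzburg-Landau type model from micromagnetics}, Arch. Ration. Mech. Anal., 221 (2016), pp.~419--485.

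\bibitem{IM17} R.~Ignat and R.~Moser, \emph{N\'eel walls with prescribed winding number and how a nonlocal term can change the energy landscape}, J. Differential Equations, 263 (2017), pp.~5846--5901.

\bibitem{IM19} R.~Ignat and R.~Moser, \emph{Energy minimisers of prescribed winding number in an $\mathbb S^1$-valued nonlocal Allen-Cahn type model}, Adv. Math., 357 (2019), 106819.

\bibitem{KS05} R.~V. Kohn and V.~V. Slastikov, \emph{Effective dynamics for ferromagnetic thin films: a rigorous justification}, Proc. R. Soc. A, 461 (2005), pp.~143--154.

\bibitem{Me03} C.~Melcher, \emph{The logarithmic tail of N\'eel walls}, Arch. Ration. Mech. Anal., 168 (2003), pp.~83--113.

\bibitem{MPP22} P.~van Meurs, M.~A. Peletier, and N.~Po\v z\'ar, \emph{Discrete-to-continuum convergence of charged particles in 1D with annihilation}, Arch. Ration. Mech. Anal., 246 (2022), pp.~241--297.

\bibitem{MY16} C.~B. Muratov and X.~Yan, \emph{Uniqueness of one-dimensional N\'eel wall profiles}, Proc. R. Soc. A, 472 (2016), 20150762.

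\bibitem{PV17} S.~Patrizi and E.~Valdinoci, \emph{Long-time behavior for crystal dislocation dynamics}, Math. Models Methods Appl. Sci., 27 (2017), pp.~2185--2228.

\end{thebibliography}

\end{document}
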